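\documentclass[11pt]{article}
\usepackage[margin=2.4cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Flips, well-quasi-ordering and finite distinguishing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atminas and Brignall proved that a hereditary class of graphs with finite distinguishing number is labelled well-quasi-ordered exactly when its speed is below the Bell numbers, and that otherwise it contains an infinite antichain, provided it has finitely many minimal forbidden induced subgraphs.

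We give a short proof which starts from the definitions, and quotes only Higman's lemma, Ramsey's theorem and the exponential formula. The antichain is explicit: each member is obtained from a disjoint union of equal cycles by a bounded number of complementations.

The proof also lowers their bound on the time needed to decide between the two cases, from quadruple to triple exponential in the order of the largest forbidden graph.
\end{abstract}

\section{Introduction}

The cycles form an infinite antichain in the induced subgraph ordering, and so do the paths once their ends are marked. In general, this ordering has many other obstructions to well-quasi-ordering, and no classification of them is in sight. Our subject is a family of classes for which mild variations on these two examples are all that one needs.

A \emph{class} is a set of finite graphs closed under isomorphism and under taking induced subgraphs. Its \emph{forbidden graphs} are the minimal graphs outside it, and it is \emph{finitely defined} if there are finitely many of these. A class is \emph{well-quasi-ordered} if it has no infinite antichain. It is \emph{labelled well-quasi-ordered} if this stays true when vertices carry labels from an arbitrary well-quasi-order, and embeddings must send each vertex to one whose label is at least as large. The labelled property is very restrictive: for instance, Duron, M\"ahlmann and Toru\'nczyk~\cite{duron} recently showed that it forces bounded clique-width.

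Write $[n]=\{1,\dots,n\}$, and let $\C^n$ be the set of graphs in $\C$ with vertex set $[n]$. The sequence $|\C^n|$ is the \emph{speed} of $\C$. The Bell number $\B_n$ counts the partitions of $[n]$, and $\C$ is \emph{above the Bell numbers} if $|\C^n|\geq\B_n$ for all large $n$. All other classes are \emph{below the Bell numbers}.

Balogh, Bollob\'as and Weinreich~\cite{speed,jump} found a jump in the possible speeds at $\B_n$, using a parameter now called the distinguishing number (see Section~\ref{sec-flips}). Atminas, Collins, Foniok and Lozin~\cite{acfl} then classified the minimal classes above the jump, and gave a procedure which decides on which side a finitely defined class lies. We prove the following form of the main theorem of Atminas and Brignall~\cite[Theorem~1.1]{ab}.

\begin{theorem}\label{thm-main}
Suppose that the class $\C$ has finite distinguishing number.
\begin{enumerate}
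\item[(1)] $\C$ is labelled well-quasi-ordered precisely when it is below the Bell numbers.
\item[(2)] If $\C$ is above the Bell numbers and finitely defined, then it contains an infinite antichain.
\item[(3)] If $\C$ is finitely defined and its largest forbidden graph has order $m$, then whether $\C$ is above or below the Bell numbers can be decided in time $r(m)$, where $\log\log\log r(m)=O(m)$.
\end{enumerate}
\end{theorem}

The bound in~\cite{ab} is $\log\log\log\log r(m)\leq m^{1+o(1)}$. The procedure behind~(3) is the one analysed there, namely the search for a periodic word from~\cite{acfl}, but we are able to stop it sooner.

The proof in~\cite{ab} is the only earlier one that we know. Below the Bell numbers, it combines the structure theory of~\cite{speed} with a theorem of Korpelainen and Lozin~\cite{kl}. Above them, it starts from the classification in~\cite{acfl} by almost periodic words, shows that embeddings respect a canonical `sparsification', and reaches an antichain through the theory of boundary classes and minimal antichains. The running time comes from a chain of Ramsey-type arguments ending in 24 unavoidable graphs.

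We use none of these results. We retain from~\cite{speed} the idea of complementing between vertex sets to reach a sparse graph, but we never need the outcome to be canonical. Three things make this possible. First, a graph has only exponentially many such complementations, and this crude count settles the comparison with $\B_n$ in both directions. Second, if two graphs of maximum degree two are related by boundedly many complementations, then they differ at boundedly many vertices. A union of enough cycles therefore keeps one cycle intact, and this gives the antichain directly (Lemma~\ref{lem-cycles}). Third, for~(3) we need to bound the number of vertex sets only in one very regular kind of graph, where a single application of Ramsey's theorem suffices (Lemma~\ref{lem-letters}). Ideas taken from earlier work are credited where they occur.

Section~\ref{sec-flips} divides the classes with finite distinguishing number into two kinds. Section~\ref{sec-wqo} treats each kind and proves (1) and~(2), and Section~\ref{sec-bound} proves~(3). Section~\ref{sec-conclusion} has some closing remarks, including a derivation of the existence of boundary classes.

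\section{Distinguishing number and flips}\label{sec-flips}

A set $X\subseteq V(G)$ \emph{distinguishes} the disjoint sets $U_1,\dots,U_\ell\subseteq V(G)$ if two vertices of $U_1\cup\dots\cup U_\ell$ have the same neighbourhood in $X$ exactly when they lie in the same $U_i$. A class has \emph{finite distinguishing number} if, for some $k\geq2$, no vertex set in any of its graphs distinguishes $k$ sets of size at least $k$. (In~\cite{ab} the number and the size of the sets have separate thresholds, which clearly gives the same notion.)

We identify a graph with its adjacency matrix, so that $G(x,y)\in\{0,1\}$. Let $H$ be a graph with loops allowed, whose vertices we call \emph{letters}, and let $F$ be a graph with an arbitrary \emph{colouring} $\chi:V(F)\to V(H)$. The graph $F\oplus H$ on $V(F)$ is defined by
\[(F\oplus H)(x,y)=F(x,y)+H(\chi(x),\chi(y)) \pmod 2\qquad(x\neq y).\]
If $H$ has at most $q$ letters, then $F\oplus H$ is a \emph{$q$-flip} of $F$. By adding unused letters we may then assume that $V(H)=[q]$. The following facts are immediate.
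\begin{enumerate}
\item[(F1)] If $G$ is a $q$-flip of $F$, then $F$ is a $q$-flip of $G$.
\item[(F2)] A colour-preserving injection embeds $F$ in $F'$ as an induced subgraph if and only if it embeds $F\oplus H$ in $F'\oplus H$.
\item[(F3)] A graph on $[n]$ has at most $2^{q^2}q^n$ different $q$-flips.
\end{enumerate}

Our first lemma is a version of~\cite[Lemma~27]{speed} with no exceptional vertices. Flips of graphs of bounded degree have also been characterised, in a similar spirit, by Gajarsk\'y et al~\cite{gajarsky}.

\begin{lemma}\label{lem-degree}
Let $k\geq 2$ and $q=k2^k$. If no vertex set of $G$ distinguishes $k$ sets of size at least $k$, then $G$ is a $q$-flip of a graph with maximum degree at most $2q^2$.
\end{lemma}

\begin{proof}
Begin with the partition $\{V(G)\}$. Whenever there are a part $U$ and a vertex $x\in V(G)$ such that $U\cap N(x)$ and $U\setminus N(x)$ both have at least $q$ vertices, split $U$ into these two sets. Suppose that we reach $k$ parts, and let $X$ consist of the fewer than $k$ vertices used for splitting. Vertices in different parts have different neighbourhoods in $X$, and each part has at least $q/2^k=k$ vertices with a common neighbourhood in $X$. This contradicts the hypothesis.

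Thus the process stops with parts $U_1,\dots,U_\ell$, where $\ell<k$. For each vertex $x$ and each $i$, there is now a value $\varepsilon_i(x)\in\{0,1\}$ such that $G(x,y)=\varepsilon_i(x)$ for all but at most $q$ vertices $y\in U_i$. Colour $x$ by its part together with the vector $(\varepsilon_1(x),\dots,\varepsilon_\ell(x))$. This uses at most $q$ colours, and for any colour classes $A$ and $B$, possibly equal, there is a value $\varepsilon(A,B)$ such that
\[\text{each $x\in A$ has $G(x,y)=\varepsilon(A,B)$ for all but at most $q$ vertices $y\in B$.}\]
For each unordered pair of colour classes, named so that $|A|\leq|B|$, set $H(A,B)=H(B,A)=\varepsilon(A,B)$. In $G\oplus H$, each vertex of $A$ has at most $q$ neighbours in $B$. If $\varepsilon(B,A)=\varepsilon(A,B)$, then likewise each vertex of $B$ has at most $q$ neighbours in $A$. If not, then every pair in $A\times B$ is an exception for one of its two ends, so
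\[|A||B|\leq q|A|+q|B|\leq 2q|B|,\]
and $|A|\leq 2q$. Hence every vertex of $G\oplus H$ has at most $2q$ neighbours in each colour class, and the result follows by~(F1).
\end{proof}

Say that a class has \emph{long paths} if, for some $q$, it contains a $q$-flip of every path. Say that it has \emph{small components} if, for some $q$ and $c$, each of its members is a $q$-flip of a graph whose components have at most $c$ vertices. The next statement corresponds to the dichotomy in~\cite[Theorem~28]{speed}.

\begin{corollary}\label{cor-dichotomy}
Let $\C$ have finite distinguishing number, witnessed by $k$, and let $q=k2^k$. Then $\C$ contains a $q$-flip of every path, or $\C$ has small components.
\end{corollary}

\begin{proof}
Suppose that $\C$ contains no $q$-flip of the $n$-vertex path $P_n$. Each $G\in\C$ is a $q$-flip of a graph $F$ with maximum degree at most $2q^2$, and $F$ has no induced $P_n$ by~(F2). Shortest paths are induced, so each component of $F$ has diameter less than $n$, and hence at most $\sum_{i<n}(2q^2)^i$ vertices.
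\end{proof}

\section{Well-quasi-ordering and the Bell numbers}\label{sec-wqo}

By Corollary~\ref{cor-dichotomy}, parts (1) and~(2) of Theorem~\ref{thm-main} follow from Theorems~\ref{thm-below} and~\ref{thm-above} below. The distinguishing number plays no further role in this section.

We use the exponential formula~\cite[Section~5.1]{stanley}: if an isomorphism-closed family of connected graphs has $p_n$ members on $[n]$, and $f_n$ graphs on $[n]$ have all their components in the family, then $\sum_{n\geq0} f_nx^n/n!=\exp\bigl(\sum_{n\geq1}p_nx^n/n!\bigr)$. For the family of cliques this gives
\begin{equation}\label{eq-bell}
\sum_{n\geq0}\B_n\frac{x^n}{n!}=e^{e^x-1}\qquad\text{for all real }x>0.
\end{equation}

\subsection{Small components}

Higman's lemma~\cite{higman} states that the finite sequences over a well-quasi-order are well-quasi-ordered, where one sequence is below another if it is termwise below some subsequence of it. In particular, the sequences of a fixed length are well-quasi-ordered termwise. Our use of the lemma follows Korpelainen and Lozin~\cite[Theorem~2]{kl}.

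\begin{theorem}\label{thm-below}
A class $\C$ with small components is below the Bell numbers and is labelled well-quasi-ordered.
\end{theorem}

\begin{proof}
Let $q$ and $c$ be as in the definition. The connected graphs of order at most $c$ have a polynomial exponential generating function $p(x)$. By (F1), (F3) and the exponential formula,
\[\sum_{n\geq0}|\C^n|\frac{x^n}{n!}\leq 2^{q^2}e^{p(qx)}\qquad\text{for all }x>0.\]
If $\C$ were above the Bell numbers, then by~\eqref{eq-bell} the left side would be at least $e^{e^x-1}$ minus a polynomial. This is impossible for large $x$.

Now take an infinite sequence of graphs $F_i\oplus H_i$ in $\C$, labelled from a well-quasi-order, where $V(H_i)=[q]$ and the components of $F_i$ have order at most $c$. Passing to a subsequence, we may assume that all $H_i$ are equal. Compare components by isomorphisms that preserve colours and send each label to one at least as large. This is a well-quasi-order, since there are finitely many coloured graphs of order at most $c$, and the labellings of each are well-quasi-ordered. By Higman's lemma, there are $i<j$ such that the components of $F_i$ map in this way to distinct components of $F_j$. By~(F2), the resulting map is a labelled embedding of $F_i\oplus H_i$ in $F_j\oplus H_j$.
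\end{proof}

\subsection{Long paths}

The other half of the dichotomy is as follows.

\begin{theorem}\label{thm-above}
A class $\C$ with long paths is above the Bell numbers and is not labelled well-quasi-ordered. If $\C$ is also finitely defined, then it contains an infinite antichain.
\end{theorem}

We first describe the antichain. Write $C_n$ for the $n$-vertex cycle, and $tF$ for the disjoint union of $t$ copies of $F$. Flipped cycles already appear in~\cite[Lemma~4.10]{ab}, but a single cycle needs care, since $P_n$ is a $2$-flip of $C_n$. Taking many copies removes the difficulty. Many copies of a path serve a related purpose in the labelled antichains of~\cite{duron}, and arguments that set aside the small colour classes of a flip of a sparse graph can be found in~\cite{dreier}; see also~\cite{drabik}.

\begin{lemma}\label{lem-cycles}
Let $t>5q^2$ and $n,n'\geq3$. If a $q$-flip of $tC_n$ is an induced subgraph of a $q$-flip of $tC_{n'}$, then $n=n'$.
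\end{lemma}

\begin{proof}
By hypothesis, $F\oplus H=F'\oplus H'$, where $F=tC_n$ and $F'$ is a copy, on the same vertex set, of an induced subgraph of $tC_{n'}$. Let the \emph{type} of a vertex be the pair of its colours in the two flips, so that there are at most $q^2$ types. Let $D$ be the graph whose edges are the pairs on which $F$ and $F'$ disagree. Then $D$ has maximum degree at most $4$, and adjacency of distinct vertices in $D$ depends only on their types.

If $xy$ is an edge of $D$, then $x$ is adjacent in $D$ to every vertex other than itself that has the type of $y$. So at most $5$ vertices have this type. It follows that at most $5q^2$ vertices meet an edge of $D$. One of the $t$ cycles of $F$ avoids them all, and is therefore an induced cycle of $F'$. Hence $n=n'$.
\end{proof}

Next we find such graphs in $\C$. Given a word $w$ over $V(H)$, let $P_w$ and $C_w$ be the path and the cycle whose vertices are coloured, in order, by the letters of $w$. A \emph{factor} of $w$ is a block of consecutive letters, and $w^j$ is the concatenation of $j$ copies of $w$. Graphs of the form $mP_w\oplus H$ are the strips of~\cite{acfl}. They also occur in~\cite{maehlmann,duron}, as does the following use of the pigeonhole principle.

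\begin{lemma}\label{lem-strips}
If $\C$ contains a $q$-flip of every path, then for all $m$ and $n$ it contains a graph $mP_w\oplus H$ with $|w|=n$ and $V(H)=[q]$.
\end{lemma}

\begin{proof}
Take a $q$-flip in $\C$ of the path on $mq^n(n+1)$ vertices. Deleting every $(n+1)$th vertex of the path leaves $mq^n$ paths of order $n$, and $m$ of these are coloured by the same word.
\end{proof}

If the forbidden graphs of $\C$ have order at most $m$, then a graph lies in $\C$ as soon as its induced subgraphs of order at most $m$ do. This lets us close paths into cycles. The repeated factor in the proof is the device of~\cite[Theorem~4.6]{acfl} and~\cite[Theorem~5.7]{ab}.

\begin{lemma}\label{lem-closing}
Let the forbidden graphs of $\C$ have order at most $m$, where $m\geq3$. Suppose that $mP_w\oplus H\in\C$, where $H$ has at most $q$ letters and $|w|=q^m+m$. Then there is a word $u$ with $1\leq|u|\leq q^m$ such that $tC_{u^j}\oplus H\in\C$ for all $t\geq1$ and $j>m$.
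\end{lemma}

\begin{proof}
Two of the $q^m+1$ factors of $w$ of length $m$ are equal. Let them start at positions $a<b$, and put $u=w_a\cdots w_{b-1}$. The word $w_a\cdots w_{b+m-1}$ has period $|u|$ and length $|u|+m$, so it contains every factor of $uuu\cdots$ of length at most $m$.

Since $j>m$, any set of at most $m$ vertices of $tC_{u^j}$ induces a disjoint union of at most $m$ paths, each coloured by such a factor. Embed these paths in different copies of $P_w$. By~(F2), every induced subgraph of $tC_{u^j}\oplus H$ of order at most $m$ embeds in $mP_w\oplus H$, and so lies in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-above}]
Suppose that $\C$ contains a $q$-flip of every path. For $n\geq2$, each of the $n!/2$ paths on $[n]$ is a $q$-flip of a member of $\C^n$, so~(F3) gives
\[|\C^n|\,\frac{q^n}{n!}\geq 2^{-q^2-1}.\]
On the other hand $\B_nq^n/n!\to0$, because the series~\eqref{eq-bell} converges at $x=q$. Thus $\C$ is above the Bell numbers.

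Infinitely many of the flipped paths in $\C$ use the same graph $H$ on $[q]$. Label each of their vertices by its colour and by whether it is an end of the path, with distinct labels incomparable. By~(F2), a labelled embedding between two of these graphs embeds one path in the other and sends ends to ends. For paths with at least two vertices this forces equal lengths, so we have an infinite labelled antichain.

Finally, if $\C$ is finitely defined, then Lemmas~\ref{lem-strips} and~\ref{lem-closing} show that it contains $q$-flips of $(5q^2+1)C_n$ for infinitely many $n$. These form an antichain by Lemma~\ref{lem-cycles}.
\end{proof}

\section{A bound on the number of letters}\label{sec-bound}

Throughout this section, $\C$ has finite distinguishing number and its forbidden graphs have order at most $m$, where $m\geq3$. To make the search for long paths finite, we must bound the number of letters in terms of $m$ alone.

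We use Ramsey's theorem~\cite{ramsey} with the standard bound: if the pairs from a set of size $s^{sm}$ are coloured with $s\geq2$ colours, then some $m$ elements have all their pairs of one colour. Put
\[s=2^{10},\qquad R=s^{sm},\qquad Q=2^R=2^{2^{O(m)}}.\]
The next lemma replaces~\cite[Theorems~5.4 and~5.6]{ab}. It combines a standard halving argument with an idea from Ramsey's original paper: a homogeneous sequence of length $m$ can be prolonged indefinitely without creating new substructures of order $m$.

\begin{lemma}\label{lem-letters}
Every graph $mP_w\oplus H$ in $\C$ can be written as $mP_{w'}\oplus H'$, where $|w'|=|w|$ and $H'$ has fewer than $Q$ letters.
\end{lemma}

\begin{proof}
Deleting an unused letter, or identifying two letters with equal rows in $H$, does not change the graph. So we may assume that every letter occurs in $w$ and that the rows of $H$ are distinct. Suppose that $H$ still has at least $2^R$ letters.

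Call $E\oplus H$ a \emph{blow-up} of $H$ if $E$ is a coloured edgeless graph. Every blow-up of order at most $m$ lies in $\C$, as we can choose its vertices from different copies of $P_w$.

Let $S_0=V(H)$. For $i=1,\dots,R$, given a set $S_{i-1}$ of at least $2^{R-i+1}$ letters, choose a letter $a_i^0$ such that $H(a_i^0,\cdot)$ is not constant on $S_{i-1}$. This is possible because $H$ is symmetric with distinct rows. The two values split $S_{i-1}$ into two parts. Let $S_i$ be a largest part, and choose $a_i^1$ in the other. Then
\begin{equation}\label{eq-split}
H(a_i^0,a_i^1)\neq H(a_i^0,a_j^1)\qquad\text{whenever }i<j.
\end{equation}
Colour each pair $i<j$ by the symmetric $4\times4$ matrix of values of $H$ on $(a_i^0,a_i^1,a_j^0,a_j^1)$; these letters need not be distinct. There are at most $s$ colours, so Ramsey's theorem gives $m$ indices all of whose pairs have the same matrix. Renumber them $1,\dots,m$ in order. As $m\geq3$, the two diagonal $2\times2$ blocks of this matrix agree, and so there is a function $h$ with
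\[H(a_i^\alpha,a_j^\beta)=h(\alpha,\beta,\sgn(j-i))\qquad\text{for all }i,j\in[m]\text{ and }\alpha,\beta\in\{0,1\}.\]

For any $k$, form a graph $G_k$ from disjoint sets $Z_i^\alpha$ of size $k$, where $i\in[k]$ and $\alpha\in\{0,1\}$, by joining distinct vertices of $Z_i^\alpha$ and $Z_j^\beta$ exactly when $h(\alpha,\beta,\sgn(j-i))=1$. A set of at most $m$ vertices involves at most $m$ subscripts, and renumbering these in order shows that it induces a blow-up of $H$. Hence $G_k\in\C$. But $h(0,1,0)\neq h(0,1,1)$ by~\eqref{eq-split}, so $Z_1^0\cup\dots\cup Z_k^0$ distinguishes $Z_1^1,\dots,Z_k^1$. Since $k$ is arbitrary, this contradicts the finiteness of the distinguishing number.
\end{proof}

We obtain the test used in~\cite[Corollary~5.8]{ab}, with a smaller alphabet and period.

\begin{theorem}\label{thm-test}
The class $\C$ is above the Bell numbers if and only if $P_{u^{2m}}\oplus H\in\C$ for some $H$ on $[Q]$ and some word $u$ with $1\leq|u|\leq Q^m$.
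\end{theorem}

\begin{proof}
If $\C$ is above the Bell numbers, then it has long paths, by Corollary~\ref{cor-dichotomy} and Theorem~\ref{thm-below}. Lemma~\ref{lem-strips} gives a graph $mP_w\oplus H\in\C$ with $|w|=Q^m+m$, and by Lemma~\ref{lem-letters} we may take $V(H)=[Q]$. Now apply Lemma~\ref{lem-closing} with $q=Q$, and note that $P_{u^{2m}}$ is an induced subgraph of $C_{u^{2m+1}}$.

Conversely, suppose that $P_{u^{2m}}\oplus H\in\C$, and take at most $m$ vertices of any $P_{u^j}$. Slide the subpaths that they induce to the left by multiples of $|u|$, keeping them separated, until each is directly preceded by at most $|u|$ unused vertices. Colours are unchanged, and the subpaths now lie within the first $m+m|u|\leq 2m|u|$ positions. By~(F2), the chosen vertices induce a member of $\C$ in $P_{u^j}\oplus H$. Therefore $P_{u^j}\oplus H\in\C$ for all $j$, so $\C$ has long paths and Theorem~\ref{thm-above} applies.
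\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(3)]
We may increase $m$ to $3$ if necessary. Run through the pairs $(H,u)$ in Theorem~\ref{thm-test}, of which there are at most $2^{Q^2}\cdot Q^m\cdot Q^{Q^m}$. For each pair, and each of the at most $2^{m^2}$ forbidden graphs, try all of the at most $(2mQ^m)^m$ maps from that graph to $P_{u^{2m}}\oplus H$. The class is above the Bell numbers exactly when, for some pair, none of these maps is an embedding. The total time is
\[r(m)\leq 2^{Q^{O(m)}}=2^{2^{2^{O(m)}}}.\qedhere\]
\end{proof}

By parts (1) and~(2) of Theorem~\ref{thm-main}, the same procedure decides whether $\C$ is well-quasi-ordered.

\section{Concluding remarks and an open problem}\label{sec-conclusion}

The proof of Theorem~\ref{thm-main} is complete, and does not depend on the results quoted in this section.

\paragraph{Infinite distinguishing number}
A class whose distinguishing number is infinite contains one of 13 explicit classes, each above the Bell numbers~\cite[Theorem~20]{jump}, and containment of these can be tested in polynomial time from the forbidden graphs~\cite{acfl}. If we run this test first, as is done in~\cite{acfl,ab}, then the triple exponential bound for deciding the Bell dichotomy applies to every finitely defined class.

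\paragraph{Boundary classes}
A \emph{limit class} is the intersection of a descending sequence of classes that are not well-quasi-ordered, and a \emph{boundary class} is a minimal limit class~\cite{klr}. On the way to their theorem, Atminas and Brignall show that every class $\C$ above the Bell numbers with finite distinguishing number contains a boundary class. This can also be recovered afterwards.

Take $q$ from Corollary~\ref{cor-dichotomy}, so that $\C$ contains a $q$-flip of every path. Each path has finitely many $q$-flips, so Zorn's lemma gives a minimal subclass $\D$ with this property. For each $m$, the class defined by the forbidden graphs of $\D$ of order at most $m$ is not well-quasi-ordered, by Theorem~\ref{thm-above}. Hence $\D$ is a limit class. A proper subclass of $\D$ has small components by Corollary~\ref{cor-dichotomy}, and so is labelled well-quasi-ordered. Every labelled well-quasi-ordered class is finitely defined~\cite[Proposition~3]{drt}, so any descending sequence of classes with this subclass as its intersection is eventually equal to it. Thus no proper subclass of $\D$ is a limit class.

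\paragraph{Periodic antichains}
It is conjectured in~\cite[Section~6]{ab} that a finitely defined class with an infinite antichain has one with a periodic construction. For finitely defined classes with long paths, whatever their distinguishing number, the graphs $(5q^2+1)C_{u^j}\oplus H$ with $j>m$ form such an antichain. We make no claim that it is a minimal one.

\paragraph{Running time}
Of our three exponentials, one comes from Ramsey's theorem, one from halving, and one from the exhaustive search over $H$ and $u$.

\begin{question}
Can one decide whether a finitely defined class is above the Bell numbers in time doubly exponential in a polynomial of the order of its largest forbidden graph?
\end{question}

\end{document}
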